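\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{COR}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Frobenius liftable log Calabi--Yau surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

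\begin{document}

\begin{abstract}
We classify, up to quasi-\'etale covers and in every characteristic, the Frobenius liftable normal projective surface pairs with pseudo-effective log canonical divisor. No assumption is made on the singularities. In characteristic at least five, the klt surfaces among them are quotients of ordinary abelian surfaces. In every characteristic, there are log canonical ones that are not finite quotients of toric fibrations over abelian varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. A variety over $k$ is \emph{$F$-liftable} if it lifts to $W_2(k)$ along with its Frobenius morphism. Mehta and Srinivas \cite{MS} proved that a smooth projective $F$-liftable variety with numerically trivial canonical class is an \'etale quotient of an ordinary abelian variety. Achinger, Witaszek and Zdanowicz extended this to normal crossing pairs, where toric fibrations over ordinary abelian varieties appear \cite{AWZ}, and they determined the smooth $F$-liftable surfaces \cite{AWZ2}. For singular surfaces, the local problem was studied by Kawakami and Takamatsu \cite{KT}.

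The results of \cite{MS,AWZ} do not carry over to singular varieties. The reason is visible in Lipman's example $xw=y^p$, a singularity with free tangent sheaf \cite{Lip}. Equations of the form $xw=H^p$ are $F$-liftable \cite{KTci}, and so is, locally, every $F$-pure pair with free logarithmic tangent sheaf \cite{DF}. In characteristic two, singular K3 surfaces with trivial tangent sheaf occur in the study of Enriques surfaces \cite{EHS}. One is thus led to ask what replaces the theorem of Mehta and Srinivas for singular varieties.

We answer this question in dimension two. A \emph{Calabi--Yau model} $(Z,B)$ consists of a normal projective surface $Z$ with at worst rational double points and a reduced simple normal crossing divisor $B$ in its smooth locus such that $K_Z+B\sim0$. A \emph{contraction} of $(Z,B)$ is a pair $(X,g_*B)$, where $g\colon Z\to X$ is a birational morphism to a normal projective surface whose exceptional curves lie in $B$. A \emph{$p$-blow-up} of $(Z,B)$ is the blow-up of $Z$ along a subscheme $nb\subset B$, together with the strict transform of $B$. Here $b$ is a smooth point of $B$ and $n>0$ is a multiple of $p$. For a singular point $x\in Z$, let $m_x$ be the number of exceptional curves in its minimal resolution, let $c_x$ be the corank of their intersection matrix modulo $p$, and put
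\[
n_x\coloneqq m_x+c_x .
\]

\begin{theo}\label{thm:A}
Let $X$ be a normal projective surface over $k$, and let $D$ be a reduced divisor such that $K_X+D$ is pseudo-effective. Then $(X,D)$ is $F$-liftable if and only if it has a quasi-\'etale cover that is a contraction of a Calabi--Yau model $(Z,B)$ of one of the following types.
\begin{enumerate}[\upshape(1)]
\item $Z$ is an ordinary abelian surface and $B=0$.
\item $(Z,B)$ is obtained by finitely many $p$-blow-ups from $\PP_C(\sO_C\oplus L)$ with its two standard sections, where $C$ is an ordinary elliptic curve and $p\mid\deg L$.
\item $Z$ is rational, $B$ is an ordinary elliptic curve or a cycle of rational curves, and $\sum_x n_x=12-B^2-\ell$, where $\ell$ is the number of nodes of $B$.
\item The minimal resolution of $Z$ is an ordinary K3 surface, $B=0$, and $\sum_x n_x=24$.
\end{enumerate}
\end{theo}

Away from the smallest characteristics, we solve the numerical conditions explicitly.

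\begin{theo}\label{thm:B}
If $p\geq3$, then the models of type \textup{(3)} in which $B$ is a cycle are exactly those obtained by finitely many $p$-blow-ups from a smooth projective toric surface with its toric boundary. If $p\geq5$, then there are no other models of type \textup{(3)}, and there are none of type \textup{(4)}.
\end{theo}

\begin{COR}\label{cor:C}\leavevmode
\begin{enumerate}[\upshape(1)]
\item Suppose that $p\geq5$. Every $F$-liftable projective klt surface with pseudo-effective canonical divisor is the quotient of an ordinary abelian surface by a finite group acting freely in codimension one.
\item For every $p$, there is an $F$-liftable normal projective rational surface with trivial tangent sheaf that is not the image of any normal surface with toric singularities under a finite morphism.
\end{enumerate}
\end{COR}

The hypothesis of Theorem \ref{thm:A} holds for every $F$-liftable projective surface with a cusp (Remark \ref{rem:cusp}). We do not classify the $F$-liftable pairs for which $K_X+D$ is not pseudo-effective.

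\section{Preliminaries}

\subsection{Notation and terminology}
A \emph{pair} $(X,D)$ is a normal projective surface $X$ with a reduced, possibly zero, divisor $D$. Its log smooth locus $j\colon U\hookrightarrow X$ has finite complement, and we put $\Omega^{[1]}_X(\log D)\coloneqq j_*\Omega^1_U(\log D)$. A \emph{quasi-\'etale cover} of $(X,D)$ is a finite surjection from a normal surface that is \'etale in codimension one, together with the preimage of $D$. The Galois closure of such a cover is again quasi-\'etale. We write $e(-)$ for the \'etale Euler characteristic.

\begin{defn}[\cite{KT}]
A pair $(X,D)$ is \emph{$F$-liftable} if $X$ has a flat lifting $\widetilde X$ over $W_2(k)$, each component $D_i$ of $D$ has a flat lifting $\widetilde D_i\subset\widetilde X$, and the Frobenius of $X$ has a lifting $\widetilde F$ over the Frobenius of $W_2(k)$ such that $\widetilde F^*\widetilde D_i=p\widetilde D_i$ over $U$.
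\end{defn}

\subsection{Cartier operator}
On $U$, the Cartier operator gives an exact sequence of locally free sheaves
\begin{equation}\label{eq:cartier}
0\to F_*\sO_U/\sO_U\xrightarrow{\,d\,} Z\Omega^1_U(\log D)\xrightarrow{\,\mathrm C\,}\Omega^1_U(\log D)\to0,
\end{equation}
where the middle term is the sheaf of closed forms in $F_*\Omega^1_U(\log D)$. The operator $\mathrm C$ commutes with wedge products and with residues. We use $F$-liftability only through the following criterion.

\begin{thm}[{\cite[Variant 3.3.2]{AWZ}, \cite[Theorem 3.3]{KT}}]\label{thm:criterion}
A pair $(X,D)$ is $F$-liftable exactly when the sequence \eqref{eq:cartier} on its log smooth locus is split.
\end{thm}

By a theorem of Cartier, a closed rational one-form is fixed by $\mathrm C$ if and only if it equals $\dlog f$ for some $f\in k(X)^\times$. Let $V(X,D)$ be the $\FF_p$-vector space of global sections of $\Omega^{[1]}_X(\log D)$ of this form. Thus $\dlog f\in V(X,D)$ if and only if $p\mid\ord_\Gamma f$ for every prime divisor $\Gamma\not\subset D$.

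\begin{defn}
A pair $(X,D)$ is \emph{framed} if $\Omega^{[1]}_X(\log D)$ is free with a basis $\eta_1,\eta_2\in V(X,D)$.
\end{defn}

In this case $V(X,D)=\FF_p\eta_1\oplus\FF_p\eta_2$, and $\omega\coloneqq\eta_1\wedge\eta_2$ is a generator of $\sO_X(K_X+D)$ with $\mathrm C\omega=\omega$. Quasi-\'etale covers of framed pairs are framed, and so are contractions of framed models.

\section{Proofs of the main theorems}

\subsection{Reduction to framed models}
The first step follows the argument used for smooth varieties in \cite{MS,AWZ}.

\begin{lem}\label{lem:framed}
Suppose that $K_X+D$ is pseudo-effective. Then $(X,D)$ is $F$-liftable if and only if it has a framed quasi-\'etale cover.
\end{lem}

\begin{proof}
Let $s$ be a section of $\mathrm C$ in \eqref{eq:cartier}, and let $\xi\colon F^*\Omega^1_U(\log D)\to\Omega^1_U(\log D)$ be its adjoint. Since $\mathrm C(s(\alpha)\wedge s(\beta))=\alpha\wedge\beta$, we have $\det\xi\neq0$. The divisor of $\det\xi$ is effective and linearly equivalent to $(1-p)(K_X+D)$. Intersecting with an ample divisor shows that it is zero. Hence $\xi$ is an isomorphism.

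By \cite[Proposition 4.1.1]{Katz}, there is then a connected finite \'etale cover of $U$ on which $\Omega^1_U(\log D)$ has a basis fixed by $s$. A form fixed by $s$ is closed and fixed by $\mathrm C$. The normalization of $X$ in this cover is therefore framed.

Conversely, let $(X',D')$ be a framed cover, which we may take to be Galois. The rule $a\eta\mapsto a^p\eta$, for $a\in\sO_{X'}$ and $\eta\in V(X',D')$, defines a Galois equivariant section of $\mathrm C$. The cover is \'etale over $U$ by purity, so this section descends to a splitting of \eqref{eq:cartier}.
\end{proof}

\begin{lem}\label{lem:model}
Every framed pair $(X,D)$ is a contraction of a framed Calabi--Yau model.
\end{lem}

\begin{proof}
Let $Y_0\to X$ be the minimal resolution. Write $-\Div_{Y_0}(\omega)=D_0+G$, where $D_0$ is the strict transform of $D$ and $G$ is exceptional. For every exceptional curve $\Gamma$ we have
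\[
G\cdot\Gamma=-K_{Y_0}\cdot\Gamma-D_0\cdot\Gamma\leq0 .
\]
By the negativity lemma, $G$ is effective, and over each singular point $x$ it contains either all of the exceptional curves or none. In the second case, $K_{Y_0}\cdot\Gamma=D_0\cdot\Gamma=0$ for all $\Gamma$ over $x$, so $x$ is a rational double point outside $D$.

The form $\omega=\dlog f_1\wedge\dlog f_2$ has at most simple poles on every smooth birational model of $X$. Hence $(Y_0,D_0+G)$ is log canonical, and $D_0+G$ is reduced and nodal. Resolve only the points of the first kind, and then blow up the nodes of the irreducible components of the boundary. This gives a Calabi--Yau model $(Z,B)$ with $B=-\Div_Z(\omega)$, of which $(X,D)$ is a contraction. The forms $\eta_1,\eta_2$ lie in $V(Z,B)$. They form a basis because their wedge product generates $\sO_Z(K_Z+B)$.
\end{proof}

\begin{lem}\label{lem:blowup}
A $p$-blow-up of a framed Calabi--Yau model is a framed Calabi--Yau model.
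\end{lem}

\begin{proof}
Choose coordinates $x,y$ at the center with $B=\{x=0\}$, so that we blow up the ideal $(x,y^n)$. One chart is smooth with coordinates $x_1=x/y^n$ and $y$, and the new boundary is $\{x_1=0\}$. The other chart is $\{xw=y^n\}$ and does not meet the new boundary. Outside its singular point of type $A_{n-1}$, either $(x,y)$ are coordinates and $x\neq0$, or $(w,y)$ are coordinates and $w\neq0$.

Since $p\mid n$, we have $\dlog x=\dlog x_1=-\dlog w$. Thus $\dlog x$ and $dy$ remain a basis of the reflexive logarithmic cotangent sheaf on both charts. It follows that $\eta_1,\eta_2$ pull back to a basis.
\end{proof}

\subsection{A numerical criterion}

\begin{conv}
In the rest of the paper, $(Z,B)$ is a Calabi--Yau model and $\pi\colon Y\to Z$ is its minimal resolution, with reduced exceptional divisor $E$. We regard $B$ also as a divisor on $Y$, disjoint from $E$. We put
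\[
\sE\coloneqq\Omega^{[1]}_Z(\log B),\qquad V\coloneqq V(Z,B),\qquad
e(Z,B)\coloneqq e(Y)-e(B)=c_2\bigl(\Omega^1_Y(\log B)\bigr).
\]
By Noether's formula, the numerical conditions in types (3) and (4) both read $\sum_xn_x=e(Z,B)$.
\end{conv}

For a prime divisor $\Gamma$ on $Y$, define $\rho(\Gamma)\in V^\vee$ by $\dlog f\mapsto\ord_\Gamma f\bmod p$. This is the residue along $\Gamma$, and it vanishes unless $\Gamma\subset B+E$. Principal divisors are numerically trivial, so
\begin{equation}\label{eq:relation}
\sum_\Gamma(\Gamma\cdot\Gamma')\,\rho(\Gamma)=0\qquad\text{for every curve }\Gamma'\subset Y .
\end{equation}
If $(Z,B)$ is framed, then $\rho(\Gamma)\neq0$ for every component $\Gamma$ of $B$, and two components of $B$ that meet have linearly independent residues.

\begin{prop}\label{prop:necessary}
Suppose that $(Z,B)$ is framed. Then every singular point of $Z$ is of type $A_{n-1}$ with $p\mid n$, or of type $D_{2m}$ with $p=2$. In particular, $p\mid n_x$ for every $x$. Moreover, $\sum_xn_x=e(Z,B)$.
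\end{prop}

\begin{proof}
Let $\Gamma$ be a component of $E$ with $\rho(\Gamma)=0$. The forms $\eta_1,\eta_2$ are regular at its generic point, and they generate $\Omega^1_Y$ there because $\Div_Y(\omega)=-B$. So one of them restricts to a nonzero form on $\Gamma\cong\PP^1$. This form has at most simple poles, located where $\Gamma$ meets the rest of $E$. It must have at least two poles. Hence every end of a Dynkin diagram in $E$ has nonzero residue, and so does an isolated vertex.

By \eqref{eq:relation}, the residues along a chain starting at an end with residue $\rho$ are $\rho,2\rho,3\rho,\dots$. For $A_{n-1}$, the relation at the other end gives $n\rho=0$, so $p\mid n$ and $n_x=n$.

Now consider a diagram with three arms of lengths $a_1-1$, $a_2-1$, $a_3-1$. Let $\rho_1,\rho_2,\rho_3$ be the residues at the ends, and let $\rho_0$ be the residue at the center. Then \eqref{eq:relation} gives
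\[
\rho_0=a_1\rho_1=a_2\rho_2=a_3\rho_3=\rho_1+\rho_2+\rho_3 .
\]
If $\rho_0\neq0$, then the $a_i$ are prime to $p$ and $\sum_i a_i^{-1}-1=0$ in $\FF_p$. This is impossible, since for the triples $(2,2,a)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ that number is $1/a$, $1/6$, $1/12$, $1/30$, respectively. Therefore $\rho_0=0$ and $p$ divides every $a_i$. Thus $p=2$, the type is $D_{2m}$, and $n_x=2m+2$. In all cases, the neighbors of a component with zero residue have nonzero residue.

We now count the zeros of a general $\eta\in V\otimes k$, viewed as a section of $\Omega^1_Y(\log(B+E))$. It has none outside $E$, and none on a component of $E$ with nonzero residue. On a component $\Gamma$ with zero residue and $v$ neighbors, it restricts to a section of $\sO_{\PP^1}(v-2)$ that does not vanish at the nodes of $E$. Hence there is exactly one zero for each point of type $D_{2m}$, and it lies on the central curve.

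Near such a zero, write $\Gamma=\{x=0\}$ and $\eta=a\,dx+b\,dy$. Here $b|_\Gamma$ has a simple zero. The function $a$ is a unit, because $\eta_1,\eta_2$ form a basis of $\Omega^1_Y$ at that point. So the zero scheme $\{ax=b=0\}$ is reduced. We obtain
\[
\sum_x(c_x-1)=c_2\bigl(\Omega^1_Y(\log(B+E))\bigr)=e(Z,B)-\sum_x(m_x+1),
\]
which is the required equality.
\end{proof}

For the converse, we call $(Z,B)$ \emph{$F$-split} if $\mathrm C$ is nonzero on the line $H^0(Z,K_Z+B)$. We then choose a generator $\omega$ with $\mathrm C\omega=\omega$, and define $\sigma\colon k(Z)\to k(Z)$ by
\begin{equation}\label{eq:sigma}
\mathrm C(h\omega)=\sigma(h)\,\omega .
\end{equation}
The map $\sigma$ is additive and satisfies $\sigma(g^ph)=g\sigma(h)$ and $\sigma(1)=1$. It preserves $\sO_Z$ and the ideal of each component of $B$.

\begin{lem}\label{lem:zeros}
Suppose that $(Z,B)$ is $F$-split. Then a nonzero element of $V$, viewed as a section of $\sE$, does not vanish along any curve.
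\end{lem}

\begin{proof}
Let $0\neq\eta=\dlog f\in V$. We first show that
\begin{equation}\label{eq:vanish}
\sigma(f^j)=0\qquad\text{for }0<j<p .
\end{equation}
Suppose that $g\coloneqq\sigma(f^j)$ is nonzero. Then $p\ord_\Gamma g\geq j\ord_\Gamma f$ for every prime divisor $\Gamma$ on $Z$. For $\Gamma\not\subset B$ this holds because $p\mid\ord_\Gamma f$. For $\Gamma\subset B$ it holds because $\sigma$ preserves the ideal of $\Gamma$. Hence $g^p/f^j$ is a nonzero constant, which contradicts $\eta\neq0$.

Let $\Gamma\subset Z$ be a curve. If $p\nmid\ord_\Gamma f$, then $\Gamma\subset B$ and $\eta$ has nonzero residue along $\Gamma$. Otherwise, at a general point $z\in\Gamma$ we can write $f=h^pu$ with $u$ a unit. Put $c\coloneqq u(z)$ and $t\coloneqq u-c$, so that $\eta=dt/u$. By \eqref{eq:vanish}, we have $\sigma(u^j)=0$ for $0<j<p$. It follows that
\[
\sigma(t^{p-1})=c^{(p-1)/p}\neq0 .
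\]
Let $\m$ be the maximal ideal at $z$. Since $\sigma(\m^{[p]})\subset\m$, we get $t^{p-1}\notin\m^{[p]}$.

If $\Gamma\subset B$, then the same reasoning applies modulo the ideal of $\Gamma$. So $t|_\Gamma$ has a simple zero at $z$, and $\eta(z)\neq0$.

Suppose that $\Gamma\not\subset B$ and $\eta(z)=0$, so that $t\in\m^2$. If the quadratic part of $t$ were the square of a linear form $l$, possibly zero, then we would have $t^{p-1}\in(l^{2p-2})+\m^{2p-1}\subset\m^{[p]}$. Hence $t\equiv xy\pmod{\m^3}$ in suitable coordinates, and $z$ is an isolated zero of $dt$.
\end{proof}

\begin{lem}\label{lem:sections}
Suppose that $(Z,B)$ is $F$-split. Then $H^0(Z,\sE)=V\otimes_{\FF_p}k$. If this space has dimension at least two, then $(Z,B)$ is framed.
\end{lem}

\begin{proof}
Let $\theta\in H^0(Z,\sE)$. The form $d\theta$ is a scalar multiple of $\omega$ and is killed by $\mathrm C$, so $d\theta=0$. Thus $\mathrm C$ acts on $H^0(Z,\sE)$. By \eqref{eq:cartier}, its kernel is $H^0(U,F_*\sO_U/\sO_U)$, where $U$ is the smooth locus of $Z$. This group vanishes, because $\sigma$ splits $\sO_U\to F_*\sO_U$ and $H^0(U,\sO_U)=k$. So $\mathrm C$ is a bijective $p^{-1}$-linear map on $H^0(Z,\sE)$, and this space has a basis of fixed vectors.

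Let $\eta_1,\eta_2\in V$ be linearly independent. If $\eta_2=h\eta_1$ with $h\in k(Z)$, then $h$ has neither zeros nor poles by Lemma \ref{lem:zeros}. It is then constant, which is a contradiction. Hence $\eta_1\wedge\eta_2$ is a nonzero scalar multiple of $\omega$, and $\eta_1,\eta_2$ form a basis of $\sE$.
\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $(Z,B)$ is $F$-split, and that $Y$ is either rational or a K3 surface. Then
\[
\sum_xn_x\leq e(Z,B),
\]
and equality holds if and only if $(Z,B)$ is framed.
\end{prop}

\begin{proof}
By Proposition \ref{prop:necessary}, it is enough to prove the strict inequality when $(Z,B)$ is not framed. In that case $h^0(\sE)\leq1$ by Lemma \ref{lem:sections}. The wedge product identifies $\sE$ with its dual, so Serre duality gives $h^2(\sE)=h^0(\sE(-B))$. If $Y$ is rational, then $B\neq0$, and this number is zero by Lemmas \ref{lem:zeros} and \ref{lem:sections}. If $Y$ is a K3 surface, then it is at most one. In both cases,
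\begin{equation}\label{eq:upper}
\chi(\sE)\leq\chi(\sO_Y)<2\chi(\sO_Y).
\end{equation}

Put $\mathcal G\coloneqq\Omega^1_Y(\log(B+E))$. Since $K_Y+B\sim0$, the Riemann--Roch theorem and the residue sequence along $E$ give
\[
\chi(\mathcal G)=2\chi(\sO_Y)-e(Z,B)+\sum_xm_x .
\]
Let $E_1,\dots,E_{m_x}$ be the curves over $x$. The residue sequence also gives an exact sequence
\[
\bigoplus_iH^0(E_i,\sO_{E_i})\xrightarrow{\ \partial\ }(R^1\pi_*\Omega^1_Y)_x\to(R^1\pi_*\mathcal G)_x ,
\]
where $\partial$ sends the $i$-th generator to the class of $E_i$, up to sign. The restriction map $(R^1\pi_*\Omega^1_Y)_x\to\bigoplus_iH^1(E_i,\Omega^1_{E_i})$ is surjective, since the fibers of $\pi$ have dimension at most one. Its composite with $\partial$ is, up to sign, the intersection matrix modulo $p$. Therefore $(R^1\pi_*\mathcal G)_x$ has length at least $c_x$.

The sheaf $\pi_*\mathcal G$ is a subsheaf of $\sE$ of finite colength, so
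\[
\chi(\sE)\geq\chi(\mathcal G)+\operatorname{length}R^1\pi_*\mathcal G\geq2\chi(\sO_Y)-e(Z,B)+\sum_xn_x .
\]
Together with \eqref{eq:upper}, this gives $\sum_xn_x<e(Z,B)$.
\end{proof}

\subsection{The classification}
We use the minimal model program for surfaces \cite{Tan}.

\begin{lem}\label{lem:mmp}
Suppose that $(Z,B)$ is framed, and let $g$ be the contraction of a $K_Z$-negative extremal ray.
\begin{enumerate}[\upshape(1)]
\item If $g\colon Z\to Z_1$ is birational and its exceptional curve $\Gamma$ is not contained in $B$, then $(Z_1,g_*B)$ is a framed Calabi--Yau model and $g$ is a $p$-blow-up.
\item Suppose that $g\colon Z\to C$ maps onto a curve, and that either $p\geq3$ or some component of $B$ is a section. Then $g$ is a $\PP^1$-bundle.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $K_Y=(g\pi)^*K_{Z_1}+a\pi^*\Gamma$ with $a>0$. So $Z_1$ is terminal, hence smooth, at $b\coloneqq g(\Gamma)$. Near $b$, the morphism $Y\to Z_1$ is a composite of point blow-ups, say $n$ of them.

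The divisor $K_Y+B$ is the pullback of $K_{Z_1}+g_*B$, and $B$ contains no curve over $b$. Therefore each center is a point of multiplicity one on the strict transform of $g_*B$. Thus $g_*B$ is smooth at $b$, and the fiber over $b$ is a chain of $n-1$ $(-2)$-curves followed by a $(-1)$-curve. Contracting the $(-2)$-curves gives both $Z$ and the blow-up of $nb\subset g_*B$.

If $n\geq2$, then $p\mid n$ by Proposition \ref{prop:necessary}. If $n=1$, then $\Omega^1_\Gamma(\log B|_\Gamma)\cong\sO_{\PP^1}(-1)$ is a quotient of the trivial bundle $\sE|_\Gamma$, which is impossible. Finally, the basis $\eta_1,\eta_2$ on $Z_1\setminus\{b\}$ extends across $b$.

(2) The general fiber is $\PP^1$, and every fiber is irreducible. Let $m\Gamma$ be a fiber. Since $B$ is Cartier and $B\cdot m\Gamma=2$, we have $m\leq2$. If $m=1$, then $\Gamma$ is an integral curve of arithmetic genus zero, so $g$ is smooth along $\Gamma$. If a component of $B$ is a section, then $m=1$, because this section lies in the smooth locus of $Z$.

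Suppose that $p\geq3$ and $m=2$. The corresponding fiber of $Y\to C$ is then reducible, so it is a simple normal crossing tree. The strict transform of $\Gamma$ is a $(-1)$-curve in it. By Proposition \ref{prop:necessary}, each singular point on $\Gamma$ is of type $A_{n-1}$ with $p\mid n$. If the strict transform meets the $j$-th curve of that chain, then
\[
0=\Gamma^2=-1+\sum\frac{j(n-j)}{n},
\]
where the sum runs over these points. Each term is at least $2/3$, so there is exactly one. Then $j(n-j)=n$, which forces $n=4$. This contradicts $p\mid n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We first check that the listed models are framed. By Lemma \ref{lem:framed}, this proves the ``if'' part.

On an ordinary abelian variety, the invariant one-forms have a basis fixed by $\mathrm C$. This settles type (1). In type (2), the line bundle $L$ is a $p$-th power. So local fiber coordinates $t$ can be chosen to differ by $p$-th powers of units, and $\dlog t$ is globally defined. This form and a nonzero $\mathrm C$-fixed invariant form on $C$ frame the ruled surface. Now apply Lemma \ref{lem:blowup}.

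A model of type (4) is $F$-split by ordinarity. In type (3), the residue of a generator of $H^0(Z,K_Z+B)$ along a component of $B$ is a nonzero invariant form on an ordinary elliptic curve or on $\mathbb G_m$. It is not killed by $\mathrm C$, so the model is $F$-split. Both types are therefore framed by Proposition \ref{prop:criterion}.

Conversely, suppose that $(X,D)$ is $F$-liftable. By Lemmas \ref{lem:framed} and \ref{lem:model}, it has a quasi-\'etale cover that is a contraction of a framed model $(Z,B)$. We may replace $Z$ by a connected finite \'etale cover, since the normalization of $X$ in that cover has the same property.

\emph{Case 1: $B=0$.} If $Z$ is smooth, then it is $F$-liftable with trivial tangent bundle, and it has an \'etale cover of type (1) by \cite{MS}. If $Z$ is singular, then $e(Y)>0$ by Proposition \ref{prop:necessary}. Since $K_Y\sim0$, the surface $Y$ is a K3 surface or an Enriques surface with $p=2$ and $h^1(\sO_Y)=1$ \cite{BM}. In the latter case, $\sigma$ splits the Frobenius of $Y$. So Frobenius is bijective on $H^1(Y,\sO_Y)$, and $Y$ has an \'etale double cover, which is a K3 surface. This cover descends to $Z$, because the fibers of $\pi$ are simply connected. We may thus assume that $Y$ is a K3 surface. It is ordinary since $\mathrm C\omega=\omega$, and we are in type (4) by Proposition \ref{prop:necessary}.

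\emph{Case 2: $B\neq0$.} Then $Y$ is birationally ruled. By adjunction, every connected component of $B$ is an elliptic curve or a cycle of rational curves. An elliptic component is ordinary, because the residue of $\omega$ on it is fixed by $\mathrm C$. If $Y$ is rational, then $H^1(Y,\sO_Y(-B))=H^1(Y,K_Y)=0$. So $B$ is connected, and we are in type (3) by Proposition \ref{prop:necessary}.

Otherwise there is a ruling $g\colon Z\to C$ over a curve of positive genus. No cycle lies in a fiber of $Y\to C$. Hence all components of $B$ are horizontal elliptic curves, $C$ is elliptic, and $B\to C$ has degree two. A nonzero invariant form on $C$ pulls back to a nowhere vanishing section of $\sE\cong\sO_Z^{\oplus2}$. This section has no residue along $B$, so it generates $\Omega^1_B$. Thus $B\to C$ is \'etale.

After an \'etale base change, $B$ consists of two disjoint sections, and $C$ is ordinary. By Lemma \ref{lem:mmp}, the minimal model program over $C$ undoes finitely many $p$-blow-ups and ends with a framed $\PP^1$-bundle with two disjoint sections. This bundle is $\PP_C(\sO_C\oplus L)$ for some $L$. Applying \eqref{eq:relation} to one of the sections gives $p\mid\deg L$, so we are in type (2).
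\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
As shown above, models of types (3) and (4) are framed. So $p\mid e(Z,B)$ by Proposition \ref{prop:necessary}. In type (4) this says that $p\mid24$. In type (3) with $B$ elliptic, \eqref{eq:relation} gives $p\mid B^2$, and hence $p\mid12$. This proves the second assertion.

A smooth projective toric pair is framed by the logarithmic differentials of characters. By Lemma \ref{lem:blowup} and Proposition \ref{prop:necessary}, its iterated $p$-blow-ups are of type (3).

Conversely, suppose that $p\geq3$, that $(Z,B)$ is framed and rational, and that $B$ is a cycle. If $B=B_1+B_2$, then \eqref{eq:relation} gives $B_1^2\,\rho(B_1)+2\rho(B_2)=0$. This contradicts the independence of the two residues, so $B$ has at least three components. We argue by induction on the Picard number. Since $K_Z\sim-B$ is not nef, there is a $K_Z$-negative extremal contraction $g$.

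Suppose that $g$ is birational. If it contracts a component of $B$, then it is the blow-up of a node of the boundary of a framed model. Otherwise it is a $p$-blow-up of a framed model by Lemma \ref{lem:mmp}. Blowing up a node commutes with $p$-blow-ups and preserves toric pairs. So the induction hypothesis gives the result in both cases.

Suppose that $g$ maps onto a curve. Then $Z$ is a Hirzebruch surface by Lemma \ref{lem:mmp}. Since $e(Z,B)=0$, the cycle $B$ has four components. At most two of them are horizontal, and distinct fibers are disjoint. Hence $B$ consists of two fibers and two disjoint sections, and the pair is toric.

Suppose that $Z$ has Picard number one. Then any two components of $B$ meet, so there are exactly three, and $B_i\cdot B_j=1$ for $i\neq j$. It follows that they are numerically equivalent, and that $K_Y^2=B^2=9$. Hence $Y=Z=\PP^2$, and $B$ is a triangle of lines.
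\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
(1) Let $X'\to X$ be a framed Galois quasi-\'etale cover, and let $(Z,B)$ be the model given by Lemma \ref{lem:model}. The Galois group acts on $\omega$ through $\FF_p^\times$. Hence $\omega^{\otimes(1-p)}$ descends to a generator of $\sO_X((1-p)K_X)$, and the map $\sigma$ of \eqref{eq:sigma} restricts to the corresponding Frobenius splitting of $X$.

Suppose that $B$ has a component. Its valuation restricts to a divisorial valuation of $k(X)$, whose ring and maximal ideal are both preserved by $\sigma$. This means that $\omega^{\otimes(1-p)}$ vanishes to order at least $p-1$ along the corresponding divisor over $X$. That divisor has discrepancy at most $-1$, which is impossible since $X$ is klt.

So $B=0$ and $Z=X'$. By Case 1 above and Theorem \ref{thm:B}, the surface $X'$ has an \'etale cover by an ordinary abelian surface $A$. The Galois closure of $A\to X$ is \'etale over $A$ by purity, so it is again an ordinary abelian surface.

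(2) Work first over $\overline{\FF}_p$. Fix a multiple $n\geq4$ of $p$. Starting from $\PP^2$ with its coordinate triangle, perform one $p$-blow-up with center of length $n$ on each line. The new boundary is a cycle of three curves of self-intersection $1-n\leq-3$, so it is negative definite. Over $\overline{\FF}_p$, a negative definite curve can be contracted to a point of a normal projective surface \cite[Theorem 2.9]{Art}. Let $X$ be the base change of this contraction to $k$. It is a rational surface with a cusp $x$ and three points of type $A_{n-1}$. It is framed by Lemma \ref{lem:blowup}. Hence it is $F$-liftable and has trivial tangent sheaf.

The exceptional cycle has connected \'etale covers of every degree. By proper base change, they extend to the resolution of the henselization of $X$ at $x$. So the local \'etale fundamental group of $x$ is infinite. On the other hand, a finite surjection of normal surface germs induces a map of local fundamental groups whose image has finite index. A toric surface singularity is a finite image of a smooth germ, and the local fundamental group of a smooth germ is trivial by purity. Thus $x$ is not a finite image of a toric singularity.
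\end{proof}

\begin{rem}
The bound $p\geq5$ in Theorem \ref{thm:B} is sharp. For $p=3$, the cubic surface $xyz=w^3$ has three points of type $A_2$. Its section by $w=x+y+z$ is an ordinary elliptic curve $B$ in the smooth locus, and $\sum_xn_x=9=12-B^2$. For $p=2$, let $q$ be a general quadratic form. The quartic surface $x_0x_1x_2x_3=q^2$ has nonzero Hasse invariant. Its singularities are twelve points of type $A_1$, two on each coordinate line, so $\sum_xn_x=24$.
\end{rem}

\begin{rem}\label{rem:cusp}
Let $(X,D)$ be any $F$-liftable pair such that $X$ has a cusp. Then $D=0$ and $K_X\equiv0$, so Theorem \ref{thm:A} applies. Indeed, the divisor of $\det\xi$ gives a $\mathbb Q$-divisor $\Delta\geq D$ with $K_X+\Delta\sim_{\mathbb Q}0$. On the minimal resolution $Y_0$, its crepant pullback $\Delta_0$ satisfies $\Delta_0\geq G$, where $G$ is the reduced exceptional divisor over the cusp. So $Y_0$ is birationally ruled. It is rational, since $G$ has rational components and cannot lie in a fiber of a ruling. Hence $h^0(K_{Y_0}+G)=h^1(\sO_G)=1$. Since $K_{Y_0}+G\sim_{\mathbb Q}-(\Delta_0-G)$, we get $\Delta_0=G$, and therefore $\Delta=0$.
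\end{rem}

\end{document}
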